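\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}

\title{The Ordering of Anisotropic Contributions in Turbulent Flows with Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading exponent $\zeta_2^{(j)}$ of the second order structure function in every sector $j$ of the rotation group, for a divergence-free field with pressure advected by a white-in-time velocity of roughness $\xi$. For all $0<\xi<2$ we prove that the exponents are real and ordered as $\zeta_2^{(0)}<\zeta_2^{(2)}<\zeta_2^{(4)}<\zeta_2^{(3)}<\zeta_2^{(6)}<\zeta_2^{(5)}<\cdots$. The conjectured monotonic hierarchy therefore fails in this model, by a gap that stays open as $j\to\infty$. At the Kolmogorov value $\xi=4/3$ we prove $4/3<\zeta_2^{(2)}<7/5$. A one-loop calculation gives the same inversion, $\zeta_2^{(4)}<\zeta_2^{(3)}$, for the stirred Navier--Stokes equations.
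\end{abstract}
\maketitle

Turbulent flows are driven anisotropically, and a trace of the driving survives at small scales. It can be isolated by expanding the structure function
\begin{equation}
S^{\alpha\beta}({\bf R})=\langle\delta u^\alpha\delta u^\beta\rangle=\sum_{j,m}S^{\alpha\beta}_{jm}({\bf R}),
\end{equation}
where $\delta{\bf u}={\bf u}({\bf r}+{\bf R})-{\bf u}({\bf r})$, in irreducible representations of SO(3). Arad {\it et al.}\ \cite{source} extracted $\zeta_2^{(2)}=1.36\pm0.1$ from atmospheric data in this way. They proposed that each sector has a universal exponent $\zeta_2^{(j)}$, and that these exponents do not decrease with $j$.

This hierarchy has since become the standard picture \cite{review}. Its main support in the presence of pressure comes from the linear pressure model \cite{AP,AAR,YK,Arponen}. There transcendental equations for the exponents were derived, expanded at small $\xi$, and solved numerically in low sectors. A closure of the Navier--Stokes equations gives increasing exponents for $j=2,4,6$ \cite{LPT}. To our knowledge all these solutions concern even $j$. A symmetric, divergence-free spectrum also has sectors $j=3,5,\dots$, which describe its polarization and require no helicity \cite{ALP,RKC}.

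In this Letter we treat all sectors of the model
\begin{equation}
\partial_t{\bf u}+{\bf v}\cdot\nabla{\bf u}+\nabla p=\nu\nabla^2{\bf u}+{\bf f},\quad\nabla\cdot{\bf u}=0,
\end{equation}
in three dimensions. The velocity ${\bf v}$ is Gaussian and white in time, with spectrum proportional to $k^{-3-\xi}\Pi_{\bf k}$, where $\Pi_{\bf k}=1-\hat{\bf k}\hat{\bf k}$ and $0<\xi<2$. The force is independent of ${\bf v}$, homogeneous and white in time. Its spectrum $F({\bf k})$ is smooth, arbitrarily anisotropic, and supported in a shell away from $k=0$. We compute $S$ from the $\nu\to0$ limit of the stationary spectrum.

We will prove that the sector $j=1$ is empty, and that in every other sector
\begin{equation}
S_{jm}=c_{jm}R^{\zeta_2^{(j)}}T_{jm}(\hat{\bf R})+O(R^{\zeta_2^{(j)}+\delta})\label{main}
\end{equation}
as $R\to0$, with some $\delta=\delta(j,\xi)>0$. The real exponent and the tensor $T_{jm}\ne0$ are independent of the forcing, while $c_{jm}$ is a non-zero linear functional of $F$. The exponents obey
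\begin{gather}
2-\xi=\zeta_2^{(0)}<\zeta_2^{(2)}<2,\label{low}\\
\ell<\zeta_2^{(\ell+2)}<\zeta_2^{(\ell+1)}<\ell+2-\xi,\quad\ell=2,4,\dots\label{order}
\end{gather}
Thus every odd sector decays faster than the even sector above it. Further results are collected in Table~\ref{tab}.

\begin{table}[b]
\begin{tabular}{|c|c|}
\hline
Linear model (proved)&$\zeta_2^{(j)}$\\ \hline
$j=2$, $\xi=4/3$&between $4/3$ and $7/5$\\
odd $j\to\infty$&$j-\xi/2+o(1)$\\
even $j\to\infty$&$j-\xi/2-\sqrt{2-\xi/2}+o(1)$\\ \hline
Navier--Stokes (one loop)&\\ \hline
$j=3$&$2+20\varepsilon/63+O(\varepsilon^2)$\\
$j=4$&$2-4\varepsilon/21+O(\varepsilon^2)$\\ \hline
\end{tabular}
\caption{Exponents obtained in this paper.}\label{tab}
\end{table}

We begin with the closed equation for the spectrum \cite{AP,AAR}. Only its real symmetric part $\Phi$ is needed, since $S=2\int(1-\cos{\bf k}\cdot{\bf R})\Phi\,d^3k$. This part is transverse and even in ${\bf k}$, and satisfies $2\nu k^2\Phi=F+{\cal L}\Phi$, where $F$ now denotes the real symmetric part of the force spectrum and
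\begin{align}
{\cal L}\Phi&=\int d^3p\,K\Big[\Pi_{\bf k}\Phi({\bf p})\Pi_{\bf k}-\tfrac12\{\Pi_{\bf k}\Pi_{\bf p}\Pi_{\bf k},\Phi({\bf k})\}\Big]\nonumber\\
&=\Pi_{\bf k}({\cal G}\Phi)\Pi_{\bf k}+\mu k^{2-\xi}\Phi.\label{L}
\end{align}
Here $K\propto|{\bf k}\times{\bf p}|^2/|{\bf k}-{\bf p}|^{5+\xi}$, the integral is a principal value, and $\mu$ is a constant fixed below. The operator ${\cal G}\Phi=\int d^3p\,K[\Phi({\bf p})-\Phi({\bf k})]$ acts on each Cartesian component as on a passive scalar.

In real space ${\cal G}$ is proportional to $R^\xi[(2+\xi)\delta^{\alpha\beta}-\xi\hat R^\alpha\hat R^\beta]\partial_\alpha\partial_\beta$. It maps $R^\zeta Y_\ell$ to a constant times $(z-A_\ell)R^{\zeta+\xi-2}Y_\ell$ \cite{Fairhall}, with
\[
z(\zeta)=\zeta(\zeta+1+\xi),\qquad A_\ell=(1+\xi/2)\ell(\ell+1).
\]
The Fourier transform of $k^{-3-\zeta}Y_\ell$ is $\chi_\ell R^\zeta Y_\ell$, where
\[
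\chi_\ell(\zeta)=\pi^{3/2}i^\ell2^{-\zeta}\,\Gamma(\tfrac{\ell-\zeta}2)/\Gamma(\tfrac{\ell+3+\zeta}2).
\]
In suitable time units, and for $-3-\xi<{\rm Re}\,\zeta<2$, the operator ${\cal G}$ therefore multiplies $k^{-3-\zeta}Y_\ell$ by $k^{2-\xi}m_\ell$:
\begin{equation}
m_\ell=(z-A_\ell)g_\ell,\quad
g_\ell=\frac{\Gamma(\frac{\ell-\zeta}2)\Gamma(\frac{\ell+1+\xi+\zeta}2)}{\Gamma(\frac{\ell+2-\xi-\zeta}2)\Gamma(\frac{\ell+3+\zeta}2)}.\label{m}
\end{equation}

We next project Eq.~(\ref{L}) on a sector. For even $j\ge2$ the admissible angular tensors are $\Pi_{\bf k}Y_{jm}$ and the traceless tangential Hessian of $Y_{jm}$. For odd $j\ge3$ there is one tensor, the cross product of $\hat{\bf k}$ with that Hessian. For $j=0$ there is only $\Pi_{\bf k}$, and for $j=1$ there is none. Denote these tensors, normalized, by $e$. Their Cartesian components contain even orbital harmonics $\ell$ with $|\ell-j|\le2$. Hence ${\cal L}$ acts on $k^{-3-\zeta}e$ as $k^{2-\xi}M_j$, with
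\begin{equation}
M_j=\sum_\ell m_\ell W_\ell+\mu,\quad W_\ell\ge0,\quad\sum_\ell W_\ell=1.\label{M}
\end{equation}
The matrix $W_\ell$ is the Gram matrix of the orbital-$\ell$ parts of the $e$'s.

A spin-2 harmonic of helicity $s$ about $\hat{\bf k}$ has orbital amplitudes $\sqrt{(2\ell+1)/(2j+1)}\langle\ell0;2s|js\rangle$. The Hessians are equal mixtures of $s=\pm2$. The tensor $\Pi_{\bf k}Y_{jm}$ has weight $1/3$ in $s=0$, and the rest of it is a trace with $\ell=j$. The Clebsch--Gordan coefficients then give, for odd $j$,
\begin{equation}
W_{j-1}=\frac{j+2}{2j+1},\qquad W_{j+1}=\frac{j-1}{2j+1}.\label{Wodd}
\end{equation}
For even $j\ge2$ they give $W_{j\pm2}=\psi_\pm\psi_\pm^T$, with
\begin{align}
\psi_-&=\frac{\big(\sqrt{j(j-1)},\ \sqrt{(j+1)(j+2)}\big)}{\sqrt{2(2j-1)(2j+1)}},\nonumber\\
\psi_+&=\frac{\big(\sqrt{(j+1)(j+2)},\ \sqrt{j(j-1)}\big)}{\sqrt{2(2j+1)(2j+3)}}.\label{Weven}
\end{align}
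For $j=0$ we have $W_0=2/3$ and $W_2=1/3$. For even $j$, equations of this kind and their Mellin treatment appear in Refs.~\cite{AP,AAR,Arponen}. Our task is to control their roots, including the complex ones.

To this end we regard $g_\ell$ as a function of $z$. Its poles and zeros are
\[
P_n=z(n),\qquad Z_n=z(n+2-\xi)=(n+2-\xi)(n+3),
\]
for $n=\ell,\ell+2,\dots$, and they interlace: $P_n<Z_n<P_{n+2}$. Also $g_{\ell+2}/g_\ell=(P_\ell-z)/(Z_\ell-z)$.

The first line of (\ref{L}) gives ${\cal L}\Pi_{\bf k}=0$. This is the case $j=0$, $\zeta=-3$, $z=Z_0$ of (\ref{M}), and it fixes $\mu=2\xi g_2(Z_0)$. Define
\[
B_\ell=(P_\ell-z)g_\ell,\qquad\rho_\ell=\mu/B_{\ell+2}.
\]
By Euler's product for $\Gamma$, the function $\rho_\ell$ is a product of normalized factors $(P_{n+2}-z)/(Z_n-z)$. Because these interlace, every finite product has positive partial fraction coefficients. By Stirling's formula $\rho_\ell\to0$ as $z\to-\infty$. Passing to the limit,
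\begin{equation}
\rho_\ell(z)=\sum_{n=\ell+2,\ell+4,\dots}\frac{\gamma_{\ell n}}{Z_n-z},\qquad\gamma_{\ell n}>0.\label{St}
\end{equation}
So $\rho_\ell$ increases on $z<Z_{\ell+2}$, and $|\rho_\ell(z)|\le\rho_\ell({\rm Re}\,z)$ for ${\rm Re}\,z<Z_{\ell+2}$. Evaluating (\ref{m}) at $\zeta=\ell+2-\xi$ gives
\begin{equation}
\rho_\ell(Z_\ell)=\frac25\prod_{i=0}^{\ell-1}\Big(1-\frac{\xi}{7+2i}\Big).\label{rho}
\end{equation}

Consider first $j\ge3$. The sectors $j=\ell+1$ and $j=\ell+2$, with $\ell\ge2$ even, share the lowest orbital index $\ell$. Put $t=z-P_\ell$, $B=B_{\ell+2}$, and
\begin{align*}
\Delta&=Z_\ell-P_\ell=(2-\xi)(2\ell+3),\\
E&=P_{\ell+2}-P_\ell=\Delta+\xi(2\ell+5),\\
a&=A_\ell-P_\ell=\xi\ell(\ell-1)/2,\\
a'&=A_{\ell+2}-P_{\ell+2}=\xi(\ell+1)(\ell+2)/2,\\
b&=A_{\ell+4}-Z_{\ell+2}=\xi(\ell+5)(\ell+6)/2.
\end{align*}
The recursion for $g_\ell$ makes three ratios rational:
\begin{align}
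\frac{m_\ell}B&=\frac{(a-t)(\Delta-t)}{t(E-t)}=-1+\frac\alpha t+\frac{\alpha'}{E-t},\label{rat}\\
\frac{m_{\ell+2}}B&=-1-\frac{a'}{E-t},\quad
\frac{m_{\ell+4}}B=-1-\frac b{Z_{\ell+2}-z}.\nonumber
\end{align}
Here $\alpha=a\Delta/E>0$ and $\alpha'=(E-a)(E-\Delta)/E$.

We claim that the Hermitian part of $M_j/B$ is negative definite on the line ${\rm Re}\,t=\tau\equiv\Delta/2$. For a unit vector $\eta$ let $w_i=\eta^\dagger W_{\ell+2i}\eta$, and put $\theta=(E-\tau)^2/|E-t|^2\le1$. On the line, ${\rm Re}\,(E-t)^{-1}=\theta/(E-\tau)$. Since $\tau<E-\tau$, we also have ${\rm Re}\,t^{-1}\le\theta/\tau$. The term containing $b$ has negative real part and can be dropped. Thus
\begin{gather*}
{\rm Re}\,\frac{\eta^\dagger M_j\eta}B\le-1+\bar\rho+\theta X,\\
X=w_0+\frac{w_0(a-\tau)-w_1a'}{E-\tau},
\end{gather*}
where $\bar\rho=\frac25(1-\xi/7)$ bounds $|\rho_\ell|$, by (\ref{St}) and (\ref{rho}). If $X\le0$ the claim follows. If $X>0$ the worst case is $\theta=1$, and we need
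\[
Q\equiv(1-\bar\rho-w_0)(E-\tau)+w_0\tau+w_1a'-w_0a>0.
\]

For even $j\ge4$, Eq.~(\ref{Weven}) gives $w_0\le|\psi_-|^2\le1/3$ and $w_2\le|\psi_+|^2<1/4$. Therefore
\begin{equation}
w_1>w_0\qquad\mbox{for every }\eta.\label{w}
\end{equation}
As $a'>a$, we obtain $Q>0$. For odd $j$ we have $w_0=(\ell+3)/(2\ell+3)$ and $w_1=\ell/(2\ell+3)$, so
\[
Q=\frac{3\tau}5+\xi\,\frac{9\ell^2+11\ell-60}{10(2\ell+3)}+\frac{2\xi}{35}(E-\tau).
\]
The middle term is positive for $\ell\ge4$. For $\ell=2$ it equals $-\xi/35$, and the last term outweighs it because $E-\tau>7$. This proves the claim.

Now $M_j/B\to-1$ at infinity in the half-plane ${\rm Re}\,t\le\tau$. On the boundary of a large half-disc, all eigenvalues of $-M_j/B$ thus have positive real part. The determinant has winding number zero there, and has as many zeros inside as poles. The only singularity inside is at $t=0$. Its residue $\alpha W_\ell$ has rank one, so the determinant has at most one pole, counted with multiplicity.

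On the real axis the largest eigenvalue tends to $+\infty$ as $t\downarrow0$, and is negative at $t=\tau$. A zero therefore exists. We conclude that $\det M_j$ has exactly one zero in the half-plane, that this zero is simple and lies in $0<t<\Delta/2$, and that the pole is simple. We call the corresponding value of $\zeta$, which lies in $(\ell,\ell+2-\xi)$, $\zeta_2^{(j)}$.

The two sectors can now be compared. Let $n_i=m_{\ell+2i}+\mu$, evaluated at the zero of the odd sector. Equation (\ref{rat}) and $\rho_\ell<1$ give $n_1<0$ and $n_2<0$. The odd equation reads $(\ell+3)n_0+\ell n_1=0$, whence $0<n_0<|n_1|$. At the same point the even sector satisfies, by (\ref{w}),
\[
\eta^\dagger M_{\ell+2}\eta\le w_0n_0-w_1|n_1|<0 .
\]
Its largest eigenvalue has thus already crossed zero. This proves (\ref{order}).

For large $\ell$ set $\zeta=\ell+x$ with $0<x<1-\xi/2$ fixed, so that $t\sim2\ell x$. By (\ref{rat}), the matrix $(E-t)M_j/(aB)$ tends to
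\[
\frac{2-\xi-x}xW_\ell-W_{\ell+2}-\frac{2-x}{4-\xi-x}W_{\ell+4},
\]
with the $W$'s replaced by their limits. For odd $j$ the limiting weights are $\frac12,\frac12,0$. The expression is positive throughout $x<1-\xi/2$, and together with $t<\Delta/2$ this forces the root to tend to $1-\xi/2$. For even $j$ the weights are $\frac14,\frac12,\frac14$ on the vector $(1,1)$, and $0,1,0$ on $(1,-1)$. The largest eigenvalue changes sign at $x=2-\xi/2-\sqrt{2-\xi/2}$. Since the zero is unique at each $\ell$, it converges to this value. These are the limits in Table~\ref{tab}. The gap between the two sectors tends to $\sqrt{2-\xi/2}-1>0$.

The sectors $j=0$ and $j=2$ need a separate argument. Put $h=\mu/g_2=(P_2-z)\rho_0$ and $d=3\xi(2-\xi)/(Z_2-z)$, where $Z_0=6-3\xi$, $P_2=6+2\xi$ and $Z_2=20-5\xi$. Equation (\ref{M}) becomes
\begin{align}
M_0/g_2&=z-6+\xi+h,\label{M0}\\
M_2/g_2&=z-6+h+\begin{pmatrix}6d-5\xi&\sqrt6\,d\\ \sqrt6\,d&d-\xi\end{pmatrix}.\label{M2}
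\end{align}
With $r(Y)=(Y-Z_0)/(Y-z)$, the product form of $\rho_0$ is
\begin{equation}
\rho_0(z)=\frac25\,\frac{r(Z_2)}{r(P_4)}\,\frac{r(Z_4)}{r(P_6)}\cdots.\label{prod}
\end{equation}
For $Z_0<z<Z_2$ the function $r$ decreases to 1. Stopping after a numerator therefore gives an upper bound, and stopping after a denominator gives a lower bound. In particular
\begin{equation}
\frac{11}{35}\,\frac{14-2\xi}{14-5\xi}\le\rho_0(6)\le\frac25\,\frac{14-2\xi}{14-5\xi}<1.\label{six}
\end{equation}

For ${\rm Re}\,z\le6$, Eq.~(\ref{St}) yields
\[
-\frac{{\rm Im}\,h}{{\rm Im}\,z}=\sum_n\frac{\gamma_{0n}(Z_n-P_2)}{|Z_n-z|^2}\le\rho_0(6)<1.
\]
Moreover ${\rm Im}\,d/{\rm Im}\,z>0$, and $d$ multiplies a non-negative matrix. Hence ${\rm Im}(M_j/g_2)/{\rm Im}\,z$ is positive definite for $j=0,2$. There are no non-real zeros in this half-plane, and on the real axis the eigenvalues of $M_j/g_2$ have positive derivative.

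At $z=Z_0$ we have $h=2\xi$. Then (\ref{M0}) vanishes, which gives $\zeta_2^{(0)}=2-\xi$. The matrix (\ref{M2}) is negative definite there, since $d<3\xi/7$. At $z=6$ we have $h=2\xi\rho_0(6)$, and again $d<3\xi/7$. By (\ref{six}) the first diagonal entry of (\ref{M2}) is then negative and the second is positive. Exactly one eigenvalue crosses zero in between, so $\det M_2$ has a single, simple zero with ${\rm Re}\,z\le6$. This proves (\ref{low}).

It remains to show that these zeros govern the forced solution. Let $\varphi(k)$ and $F_{jm}(k)$ be the coefficients of $\Phi$ and $F$ on the tensors $e$. Put $\hat F(\zeta)=\int_0^\infty F_{jm}k^{\xi+\zeta}dk$, which is entire and decays rapidly on vertical lines.

On the line ${\rm Re}\,\zeta=-(1+\xi)/2$ the variable $z$ is real and negative. There $M_j$ is symmetric and invertible, and tends to $-\infty$ at the ends. It is thus uniformly negative definite. By the Mellin--Plancherel theorem, ${\cal E}=-\int\Phi:{\cal L}\Phi\,d^3k$ dominates a multiple of $\int k^{2-\xi}|\Phi|^2d^3k$ in each sector. The stationary spectrum is the minimizer of $\frac12{\cal E}+\int(\nu k^2|\Phi|^2-F:\Phi)\,d^3k$. Smooth functions supported away from $0$ and $\infty$ are dense in the ${\cal E}$ norm, so as $\nu\to0$ this minimizer converges in that norm to the inviscid one,
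\begin{equation}
\varphi(k)=-\int\frac{d\zeta}{2\pi i}\,k^{-3-\zeta}M_j^{-1}\hat F.
\end{equation}

To the right of that line ${\rm Re}\,z\le z({\rm Re}\,\zeta)$, so our half-planes in $z$ cover vertical strips in $\zeta$. In these strips $M_j^{-1}$ is bounded at large $|{\rm Im}\,\zeta|$. We move the contour into $0<{\rm Re}\,\zeta<2-\xi$, where the ${\bf k}$ integral for $S$ converges absolutely, and find
\begin{equation}
S_{jm}=2\int\frac{d\zeta}{2\pi i}\,R^\zeta\sum_{\ell'}\chi_{\ell'}(\zeta)\,\big[e\cdot M_j^{-1}\hat F\big]_{\ell'}(\hat{\bf R}).
\end{equation}
The bracket denotes the orbital-$\ell'$ part.

For $j\ge3$ the contour, moving further right, meets the pole of $\chi_\ell$ at $\zeta=\ell$. This would give a term $R^\ell$ in both sectors and hide the inversion. However, $M_j$ and $\det M_j$ both have simple poles there, so $M_j^{-1}$ is regular. The identity $M_jM_j^{-1}=1$ then forces $W_\ell M_j^{-1}=0$ at $\zeta=\ell$, and the residue vanishes.

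In every sector the first singularity is therefore $\zeta_2^{(j)}$. If $\eta$ is the null vector of $M_j$ at that point, the residue is (\ref{main}) with
\begin{equation}
c_{jm}=\frac{\eta\cdot\hat F}{\eta\cdot(\partial_\zeta M_j)\eta},\qquad T_{jm}=-2\sum_{\ell'}\chi_{\ell'}[e\cdot\eta]_{\ell'}.
\end{equation}
The $\chi_{\ell'}$ are finite and non-zero there, so $T_{jm}\ne0$. This completes the proof. Note that the dynamics selects one tensor in each sector, whereas the $j=2$ fit of Ref.~\cite{source} needs two free amplitudes.

We now specialize to $\xi=4/3$, where $\zeta_2^{(0)}=2/3$. At $\zeta=4/3$ we have $z=44/9$ and $d=6/19$, and three factors of (\ref{prod}) give $\rho_0<0.52$. The diagonal entries of (\ref{M2}) are then below $-3.91$ and $-0.164$. Since $6d^2<0.60$, the matrix is negative definite. At $\zeta=7/5$ we have $z=392/75$ and $d=25/76$, and two factors give $\rho_0>0.48$. The diagonal entries exceed $-3.82$ and $-0.127$. Since $6d^2>0.64$, there is a positive eigenvalue. Hence
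\begin{equation}
4/3<\zeta_2^{(2)}<7/5.\label{enc}
\end{equation}
This interval lies inside the measured range \cite{source}. It excludes, for this model, the dimensional value $4/3$ \cite{Lumley}.

It also excludes the numerical value $1.252$ quoted in Ref.~\cite{LPT} from Ref.~\cite{AP}. We have not located the origin of this difference, and so give two checks. First, (\ref{M0}) coincides with Eq.~(3.5) of Ref.~\cite{AAR}. Second, (\ref{M2}) can be derived without (\ref{m}) or (\ref{Weven}). Let $\sigma$ be the squared sine of the angle between ${\bf k}$ and ${\bf p}$. Direct projection of the gain term in (\ref{L}) on $j=2$ gives the diagonal factors $1-2\sigma+3\sigma^2/4$ and $1-\sigma+\sigma^2/8$, and the off-diagonal factor $\sqrt6\sigma^2/8$. The reference integrals (3.3) of Ref.~\cite{AAR} replace $1,\sigma,\sigma^2$ by $g_2$ times $z-Z_0$, $4\xi$, $8d$. This reproduces (\ref{M2}).

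It is natural to ask whether the inversion survives when ${\bf v}={\bf u}$. We answer this at first order in the renormalization group, which is a formal expansion and not a proof. Take the Navier--Stokes equations with force spectrum $Dk^{1-2\varepsilon}\Pi_{\bf k}$ and an additional anisotropic force at large scales. At the fixed point the effective viscosity scales as $k^{-2\varepsilon/3}$ \cite{FNS}.

The exponent of a sector is set by the Galilean-invariant operator of that spin with lowest dimension and non-zero mean \cite{AAV}. Operators linear in ${\bf u}$ are total derivatives and have zero mean. For $j=4$ and $j=3$ the leading operators are therefore unique. With a complex vector ${\bf n}$ such that ${\bf n}\cdot{\bf n}=0$ and ${\bf n}\cdot\bar{\bf n}=1$, they are
\[
O_4=(\partial_nu_n)^2,\qquad O_3=(\partial_nu_n)\,\omega_n,
\]
where $\bm\omega=\nabla\times{\bf u}$ and the subscript denotes contraction with ${\bf n}$.

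At one loop we need the response of a shell $d\ln k$ to a uniform gradient $G$ of the larger scales. A mode of amplitude ${\bf U}$ in the shell is distorted according to
\[
\dot{\bf k}=-G^T{\bf k},\qquad\dot{\bf U}=-(1-2\hat{\bf k}\hat{\bf k})G{\bf U}.
\]
We balance this distortion against the damping $2\nu k^2$, starting from $\Phi_0=D\Pi_{\bf k}/(2\nu k)$. To first order,
\[
\Phi_1=-\frac{D\,\Psi}{4\nu^2k^3},\qquad\Psi=(\hat{\bf k}\cdot\Sigma\hat{\bf k})\Pi_{\bf k}+2\Pi_{\bf k}\Sigma\Pi_{\bf k},
\]
where $\Sigma$ is the symmetric part of $G$. The angular average of $\Psi$ is $\frac45\Sigma$. The shell thus changes the viscosity by $\delta\nu/\nu=\frac45C$, with $C=(\pi D/2\nu^3)\,d\ln k$. At the fixed point $C=(5\varepsilon/6)\,d\ln k$.

Write an operator in Fourier space as $k^2o$, with $o$ quadratic in ${\bf U}$. Iterating the balance once more and integrating by parts, the shell contributes
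\[
-C\langle\dot o:\Psi\rangle\equiv C\beta\,O[G].
\]
Here the average is over $\hat{\bf k}$, the colon replaces ${\bf UU}$ by $\Psi$, and $O[G]$ is the value of the operator on the background. The mean of $O$ then grows with the cutoff as $k^{5\varepsilon\beta/6}$, so the exponent is $2-5\varepsilon\beta/6$. As a check, $o=|{\bf U}|^2$ gives $\beta=4/5$, in agreement with the exact dimension of the dissipation operator \cite{AAV}.

By rotational covariance we may choose $\Sigma=\bar{\bf n}\bar{\bf n}$. Put $\kappa=\hat{\bf k}\cdot{\bf n}$ and $y=\kappa\bar\kappa$. The averages of $y,y^2,y^3,y^4$ are $1/3$, $2/15$, $2/35$, $8/315$, and
\[
\Psi_{nn}=2-4y+y^2,\qquad\Psi_{n\bar n}=-\bar\kappa^2(1-y).
\]
For $j=4$ take $G=\Sigma$, so that $O_4[G]=1$. With $o=\kappa^2U_n^2$,
\begin{gather*}
\dot o=-2y(1-y)U_n^2-2\kappa^2(1-2y)U_nU_{\bar n},\\
\beta_4=\langle2y(1-y)^2(2-3y)\rangle=8/35.
\end{gather*}

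For $j=3$ add to $G$ a rotation with angular velocity $\bar{\bf n}$, so that $O_3[G]=2$. Here $o=\kappa U_nV_n$, with ${\bf V}=\hat{\bf k}\times{\bf U}$. Only the strain--rotation cross term has spin 3. The rigid part of the rotation leaves $\Psi$ invariant, and the Coriolis part is $\dot{\bf U}=-2\bar\kappa{\bf V}$. Thus $\dot o=-2y(V_n^2-U_n^2)$. Since $V_n^2:\Psi=-y^2-2(1-2y)$, we get
\[
\beta_3=\tfrac12\langle-4y(2-4y+y^2)\rangle=-8/21.
\]
The two anomalies have opposite signs:
\begin{equation}
\zeta_2^{(4)}=2-\frac{4\varepsilon}{21}<\zeta_2^{(3)}=2+\frac{20\varepsilon}{63},\label{NS}
\end{equation}
up to terms of order $\varepsilon^2$.

The status of the two results should be kept distinct. Equations (\ref{main})--(\ref{order}) and (\ref{enc}) are proved, and concern the linear model. There isotropy is restored at small scales and the exponents grow without bound, but they increase with $j$ only within each parity class. Equation (\ref{NS}) concerns the Navier--Stokes equations at small $\varepsilon$, and its continuation to the Kolmogorov value $\varepsilon=2$ is uncontrolled. We have analyzed no data. The odd sectors drop out of the longitudinal structure function, and vanish in axisymmetric flows with mirror planes through the axis. Analyses restricted to either case could not have seen the inversion. A test in real turbulence requires the transverse or mixed components of $S^{\alpha\beta}$, in a flow of lower symmetry.

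\end{document}
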